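\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\cl{\mathrm{cl}}
\newcommand\cf{\mathrm{cf}}
\newcommand\Spec{\mathrm{Spec}}
\newcommand\set[2]{\{#1 \mid #2\}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\subs{\subseteq}

\begin{document}

\title{Counting Non-Well-Founded Sets at Distance Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozen and Ruozzi showed that a non-well-founded set is the only set at Hausdorff distance zero from itself exactly when it is hereditarily finite. This paper counts the sets at distance zero from an arbitrary set and finds all possible answers. The finite values are generated from $1$ and $2$ by multiplication and $n\mapsto 2^n-1$; in particular, the answer is never five. The infinite values are the cardinals $\beth_{\beta+1}$ with $\beta$ countable. The only other possibility is a proper class, and we characterize when it occurs. The classification extends to $\lambda$-step bisimilarity for every limit ordinal $\lambda$ of countable cofinality, and it fails at every other limit ordinal. As a by-product, a limit ordinal $\lambda$ is a weakly compact cardinal if and only if no $\lambda$-step bisimilarity class has exactly two members.
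\end{abstract}

\maketitle

\section{Introduction}

Bisimilarity is the usual notion of sameness for transition systems, and in Aczel's theory of non-well-founded sets \cite{Aczel} it is equality itself. An observer who can look only finitely many steps ahead sees something coarser. Kozen and Ruozzi \cite{KR}, extending a construction of Abramsky \cite{Abramsky}, describe this coarser view by a coinductively defined Hausdorff pseudometric $d$. They call a set \emph{singular} if no other set is at distance zero from it. Their main result on non-well-founded sets \cite[\S6.5]{KR} identifies the singular sets as the hereditarily finite ones, that is, those pictured by finitely branching graphs.

Distance zero is modal equivalence, so this theorem has a logical counterpart. One direction goes back to Hennessy and Milner \cite{HM}. Ko\l odziejski \cite{Kol} proves that a complete modal theory has a unique model up to bisimulation iff it has an image-finite model, and obtains analogs for transitive and two-way modal logic. See also Baltag's characterizability theorems in \cite[Chp.~11]{BM} and \cite{Baltag}.

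These results say when the number $N(s)$ of sets at distance zero from $s$ is $1$. Our goal is to compute $N(s)$ in general. Write $N(s)=\infty$ if these sets form a proper class. Let
\[
M=\{1,2,3,4,6,7,8,9,12,14,15,16,18,21,24,27,28,30,32,\ldots\}
\]
be the least set of integers that contains $1$ and $2$ and is closed under multiplication and under $n\mapsto 2^n-1$. We obtain the following.
\begin{itemize}
\item A formula expresses $N(s)$ in terms of the non-isolated points of the closure of $s$ (Theorem \ref{thm:count}).
\item $N(s)=\infty$ iff $s$ begins an infinite sequence of nonsingular sets, each belonging to the closure of its predecessor (Theorem \ref{thm:set}).
\item The values of $N$ are exactly the members of
\[
M\ \cup\ \set{\beth_{\beta+1}}{\beta<\omega_1}\ \cup\ \{\infty\}
\]
(Theorem \ref{thm:main}). The omission of $5$ is reminiscent of Vaught's theorem that no countable complete first-order theory has exactly two countable models \cite{Vaught}.
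\item Exactly $\min(N(s),2^{\aleph_0})$ of the sets at distance zero from $s$ are hereditarily countable (Theorem \ref{thm:ctbl}).
\end{itemize}

Distance zero is stage $\omega$ of the transfinite sequence of approximations $\approx_\alpha$ to bisimilarity, studied by Malitz \cite{Malitz}, Forti and Honsell \cite{FH}, and Levy \cite{Levy}. We work at an arbitrary limit stage $\lambda$. The main theorem lists the class sizes whenever $\lambda$ has countable cofinality. It also shows that the list collapses to $\{1,\infty\}$ when $\lambda$ is weakly compact, and that further sizes appear in all remaining cases.

Section \ref{sec:approx} collects the topological background. In Section \ref{sec:size} we compute the size of a class. In Section \ref{sec:construct} we construct classes of prescribed sizes. Finally, in Section \ref{sec:spec} we prove the matching restrictions and assemble the main theorem.

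\section{Approximating Bisimilarity}
\label{sec:approx}

We work in ZFC, including collection, with foundation replaced by the anti-foundation axiom. Thus bisimilar sets are equal, and every directed graph has a unique \emph{decoration}, a map $G$ on its nodes with $G(x)=\set{G(y)}{x\to y}$. A cardinal $\lambda$ is \emph{weakly compact} if it is uncountable and strongly inaccessible, and every tree of height $\lambda$ with levels of size less than $\lambda$ has a cofinal branch.

\subsection{The Relations $\approx_\alpha$}

Define
\[
\pi_0(s)=\varnothing,\qquad
\pi_{\alpha+1}(s)=\set{\pi_\alpha(u)}{u\in s},\qquad
\pi_\lambda(s)=(\pi_\alpha(s))_{\alpha<\lambda}
\]
for limit $\lambda$, and write $s\approx_\alpha t$ if $\pi_\alpha(s)=\pi_\alpha(t)$. These relations become finer as $\alpha$ grows. By \cite[\S6.4]{KR}, $d(s,t)\le 2^{-n}$ iff $s\approx_n t$, so $d(s,t)=0$ iff $s\approx_\omega t$.

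Call $s$ \emph{$\alpha$-singular} if its $\approx_\alpha$-class is $\{s\}$. Let $S_\alpha$ be the set of well-founded sets of rank less than $\alpha$, and let $\pair uv=\{\{u\},\{u,v\}\}$.

\begin{lem}\label{lem:basic}\hfill
\begin{enumerate}[\upshape(i)]
\item Any two ordinals $\ge\alpha$ are $\approx_\alpha$-equivalent.
\item A set is $(\alpha+1)$-singular iff all its elements are $\alpha$-singular. Hence the elements of $S_\alpha$, and the elements of any $\alpha$-singular set, are $\alpha$-singular.
\item $\pair uv\approx_{\alpha+2}\pair{u'}{v'}$ iff $u\approx_\alpha u'$ and $v\approx_\alpha v'$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is an induction on $\alpha$. In (ii), sufficiency is immediate. If $u\in s$, $v\approx_\alpha u$ and $v\ne u$, then $s\cup\{v\}$ and $(s\cup\{v\})\setminus\{u\}$ are distinct sets $\approx_{\alpha+1}$-equivalent to $s$. Part (iii) holds because $\pi_{\alpha+2}(\pair uv)=\pair{\pi_\alpha(u)}{\pi_\alpha(v)}$.
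\end{proof}

From now on, fix a limit ordinal $\lambda=\omega+\lambda'$, and put
\[
\theta=\cf\,\lambda,\qquad \kappa=|S_\lambda|=\beth_{\lambda'}.
\]
Let $(\alpha_i)_{i<\theta}$ be strictly increasing and cofinal in $\lambda$. The pseudometric $d$ corresponds to $\lambda=\theta=\kappa=\omega$.

The cardinal $\kappa=\sup_{\alpha<\lambda}|S_\alpha|$ is a strong limit of cofinality $\theta$, where we count $\aleph_0$ as a strong limit. Since $\theta\le\lambda\le\kappa$, the equation $\theta=\kappa$ implies that $\lambda$ is $\omega$ or inaccessible. The range $K_\alpha$ of $\pi_\alpha$ is a set. It is finite for finite $\alpha$, and $|K_{\omega+\beta}|\le\beth_{\beta+1}$ by induction. Thus
\[
|K_\alpha|<\kappa\quad(\alpha<\lambda),\qquad |K_\lambda|\le 2^\kappa.
\]

We write $\approx$ for $\approx_\lambda$ and \emph{singular} for $\lambda$-singular. Let $[s]$ be the $\approx$-class of $s$ and $N(s)$ its cardinality, with $N(s)=\infty$ for a proper class. The collection of all values of $N$ is the \emph{spectrum} $\Spec_\lambda$. It always contains $N(\varnothing)=1$ and $N(\lambda)=\infty$.

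\subsection{Singular Sets}

For $\alpha<\lambda$, an $\approx_\alpha$-class is called an \emph{$\alpha$-ball}. Topological terms refer to the balls as basic open neighborhoods. Thus $\cl(s)$ is the class of all $p$ such that every ball around $p$ meets $s$. It may be a proper class, as it is for $s=\{\lambda\}$. We call $p$ a \emph{limit point} of $s$ if $p\in\cl(s\setminus\{p\})$.

We have $s\approx t$ iff $s\approx_{\alpha+1}t$ for all $\alpha<\lambda$, which says that $s\subs\cl(t)$ and $t\subs\cl(s)$. So, as in \cite[\S6.3]{KR},
\begin{equation}\label{eq:dense}
[s]=\set{t}{t\text{ is a dense subset of }\cl(s)}.
\end{equation}

Call $s$ \emph{discrete} if every $\approx$-class contained in $\cl(s)$ is open in $\cl(s)$. Call it \emph{hereditarily discrete} if $s$ and all members of its transitive closure are discrete.

\begin{lem}\label{lem:sing}
The following are equivalent: {\upshape(i)} $s$ is singular; {\upshape(ii)} $s$ has no limit point; {\upshape(iii)} $s$ is hereditarily discrete.
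\end{lem}
\begin{proof}
If $p$ is a limit point of $s$, then $s\setminus\{p\}$ and $s\cup\{p\}$ are distinct members of $[s]$. If there is no limit point, then $\cl(s)=s$ and all points of $s$ are isolated in $s$, so $s$ is singular by \eqref{eq:dense}. Thus (i) and (ii) are equivalent.

They imply that $s$ is discrete. They also imply that each $u\in s$ is singular, since any other member of $[u]$ would be a limit point of $s$. Iterating gives (iii).

Finally, suppose $s$ is hereditarily discrete and $s\approx t$. The classes in $\cl(s)$ are open in $\cl(s)$, so each meets both of the dense subsets $s$ and $t$. Hence every element of $s$ is $\approx$-equivalent to an element of $t$, and conversely. The relation ``$s$ is hereditarily discrete and $s\approx t$'' is therefore a bisimulation, and $s=t$.
\end{proof}

\begin{lem}\label{lem:tools}\hfill
\begin{enumerate}[\upshape(i)]
\item Elements and subsets of singular sets are singular.
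\item If every point of $\cl(s)$ lies in a ball whose intersection with $s$ is singular, then $s$ is singular.
\item If $|t|<\theta$, then $\cl(t)=\bigcup_{u\in t}[u]$. If in addition the elements of $t$ are singular, then so is $t$.
\item If $\alpha<\lambda$ and the members of a transitive set lie in distinct $\alpha$-balls, then they are singular.
\item Every ball contains a singular set.
\item Every point in the closure of a set of pairs is $\approx$-equivalent to a pair.
\item If $X$ and $Y$ are singular, then so is $X\times Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{lem:sing}.

Suppose that $\approx_\alpha$ and $\approx$ agree on the elements of $t$, where $\alpha<\lambda$. Given $p\in\cl(t)$, take $u\in t$ with $u\approx_\alpha p$. All elements of $t$ in smaller balls around $p$ belong to $[u]$, so $p\approx u$. Thus $\cl(t)=\bigcup_{u\in t}[u]$ and $t$ is discrete. This applies whenever $|t|<\theta$, and to every member of the transitive set in (iv). Now (iii) and (iv) follow from Lemma \ref{lem:sing}.

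For (v), fix $\alpha<\lambda$ and choose $r(a)$ with $\pi_\alpha(r(a))=a$ for each $a\in K_\alpha$. Let $G$ decorate the graph on $K_\alpha$ with edges $a\to\pi_\alpha(u)$ for $u\in r(a)$. By induction on $\beta\le\alpha$, we have $G(a)\approx_\beta r(a)$ for all $a$. So the range of $G$ is a transitive set with exactly one member in each $\alpha$-ball, and (iv) applies.

For (vi), let $p$ be such a point. Then $\pi_{\alpha+2}(p)$ is a pair for every $\alpha<\lambda$, so $\pi_\alpha$ takes at most two values on $\bigcup p$. The same is then true of $\pi_\lambda$, and we can choose $\alpha$ so that $\approx_\alpha$ and $\approx$ agree on $\bigcup p$. Write $\pi_{\alpha+2}(p)=\pair{\pi_\alpha(u)}{\pi_\alpha(v)}$ with $u,v\in\bigcup p$. By the choice of $\alpha$, also $\pi_{\lambda+2}(p)=\pair{\pi_\lambda(u)}{\pi_\lambda(v)}$, so $p\approx\pair uv$.

For (vii), a point of $\cl(X\times Y)$ is equivalent to some $\pair xy$ with $x\in\cl(X)=X$ and $y\in\cl(Y)=Y$. Since $x$ and $y$ are isolated in $X$ and $Y$, a small ball around it meets $X\times Y$ only in $\pair xy$. Apply (iii) and (ii).
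\end{proof}

\subsection{Completeness}

The sets $K_\alpha$, $\alpha<\lambda$, form an inverse system under the maps $\pi_\beta(s)\mapsto\pi_\alpha(s)$. A \emph{thread} of an inverse system is an element of its limit. Say that $\lambda$ is \emph{complete} if every thread of $(K_\alpha)_{\alpha<\lambda}$ is $\pi_\lambda(s)$ for some $s$. The next result is due to Forti and Honsell \cite{FH}; see also \cite{Levy}. We include a proof in our notation.

\begin{lem}\label{lem:complete}
The ordinal $\lambda$ is complete iff $\theta=\omega$ or $\lambda$ is weakly compact.
\end{lem}
\begin{proof}
Suppose $\theta=\omega$ or $\lambda$ is weakly compact. For threads $x,y$, put $x\to y$ if $y_\alpha\in x_{\alpha+1}$ for all $\alpha<\lambda$. For fixed $x$, the sets $x_{\alpha+1}\subs K_\alpha$ form an inverse system with surjective maps. Every element of this system lies on a thread: lift it along a cofinal $\omega$-sequence in the first case, and use the tree property in the second. So $x_{\alpha+1}=\set{y_\alpha}{x\to y}$. By induction on $\alpha$, the decoration $G$ of this graph satisfies $\pi_\alpha(G(x))=x_\alpha$, as required.

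Now suppose $\theta>\omega$ and $\lambda$ is not weakly compact. We first find an inverse system $(T_i)_{i<\theta}$ of nonempty sets of size less than $\kappa$, with surjective maps $t\mapsto t|j$ and no thread. If $\theta=\kappa$, then $\lambda$ is inaccessible. Take a tree witnessing that it is not weakly compact, and keep the nodes that have extensions at all higher levels. If $\theta<\kappa$, we use a version of Henkin's example \cite{Henkin}. Let $T_i$ consist of the finite subsets of $\theta$ with exactly one element $\ge i$, and let $t|j$ be the initial segment of $t$ ending at its first element $\ge j$. The maps are surjective, and the union of a thread would be a cofinal subset of $\theta$ of order type $\omega$.

By renaming elements and letting the $\alpha_i$ grow fast enough, we may assume $T_i\subs S_{\alpha_i}$. Let $T=\bigcup_iT_i$, and for $t\in T_i$ put
\[
x_{i,t}=\set{\pair{\alpha_j}{t|j}}{j\le i}\cup(\{\lambda\}\times T),
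\qquad y_i=\set{x_{i,t}}{t\in T_i}.
\]
If $i<k$ and $t\in T_k$, then $x_{k,t}\approx_{\alpha_i}x_{i,t|i}$, because $\alpha_j\approx_{\alpha_i}\lambda$ for $j>i$. By surjectivity $y_k\approx_{\alpha_i}y_i$.

If $\lambda$ were complete, some $y$ would satisfy $y\approx_{\alpha_i}y_i$ for all $i$. It is nonempty; fix $x\in y$. Given $j$, there are $i\ge j$ and $t\in T_i$ with $x\approx_{\alpha_j+4}x_{i,t}$. These two sets have the same elements in $S_{\alpha_j+3}$. So for all $l\le j$ and $r\in T_l$, we have $\pair{\alpha_l}r\in x$ iff $r=t|l$. The elements $r_l\in T_l$ with $\pair{\alpha_l}{r_l}\in x$ therefore form a thread, a contradiction.
\end{proof}

\section{The Size of a Class}
\label{sec:size}

Let $u\in\cl(s)$. By \eqref{eq:dense}, the sets $(s\setminus[u])\cup A$, for nonempty $A\subs[u]$, are distinct members of $[s]$. Hence
\begin{equation}\label{eq:grow}
u\in\cl(s)\quad\Rightarrow\quad N(s)\ \ge\ 2^{N(u)}-1\ \ge\ N(u),
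\end{equation}
where $2^\infty=\infty$ and subtracting $1$ does not change an infinite value. The last inequality is strict when $1<N(u)<\infty$. Since $K_\lambda$ is a set, \eqref{eq:dense} and \eqref{eq:grow} also give
\begin{equation}\label{eq:small}
N(s)<\infty\ \Leftrightarrow\ N(u)<\infty\text{ for all }u\in\cl(s)\ \Leftrightarrow\ \cl(s)\text{ is a set}.
\end{equation}

\subsection{Counting Dense Subsets}

The next lemma rests on splitting a space into two dense parts, a theme going back to Hewitt \cite{Hewitt}.

\begin{lem}\label{lem:color}
Let $X$ be a set and $D$ the set of points of $X$ that are not isolated in $X$. If $D$ is infinite, then $X$ has exactly $2^{|D|}$ dense subsets.
\end{lem}
\begin{proof}
A dense subset contains $X\setminus D$, so there are at most $2^{|D|}$ of them.

Call a nonempty intersection of $X$ with an $\alpha$-ball an \emph{$\alpha$-cell}. We color points in stages $\alpha<\lambda$, so that after stage $\alpha$ every $\alpha$-cell has exactly one red point and exactly one blue point. Before stage $\alpha$, an $\alpha$-cell has at most one point of each color, since two points given the same color by stage $\beta<\alpha$ lie in different $\beta$-cells. If the cell has a single point, that point is isolated, and we give it both colors. Otherwise, if red is missing we give it to a point that is not blue, and then if blue is missing we give it to a point that is not red.

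In the end each color is dense, and no point of $D$ has both. So one color is missed by $|D|$ points of $D$. Adding arbitrary sets of these points to the points of that color gives $2^{|D|}$ dense subsets.
\end{proof}

Let $D(s)$ be the class of points of $\cl(s)$ that are not isolated in $\cl(s)$. It is a union of $\approx$-classes and contains every nonsingular point of $\cl(s)$. The isolated points belong to $s$, so $D(s)$ is a set iff $\cl(s)$ is.

\begin{thm}\label{thm:count}\hfill
\begin{enumerate}[\upshape(i)]
\item If $D(s)$ is a proper class, then $N(s)=\infty$.
\item If $D(s)$ is an infinite set, then $N(s)=2^{|D(s)|}$.
\item If $D(s)$ is finite, then
\[
N(s)=\prod_{C\text{ open}}(2^{|C|}-1)\cdot\prod_{C\text{ not open}}2^{|C|},
\]
where $C$ ranges over the $\approx$-classes in $D(s)$ and openness is relative to $\cl(s)$. In this case $N(s)\in M$.
\end{enumerate}
\end{thm}
\begin{proof}
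Part (i) follows from \eqref{eq:small}, and (ii) from \eqref{eq:dense} and Lemma \ref{lem:color}.

For (iii), let $I=\cl(s)\setminus D(s)$. A dense subset must contain $I$ and meet each open class $C$. These conditions also suffice. Indeed, if $C$ is not open, every sufficiently small ball around $C$ misses the other classes in $D(s)$ but meets $\cl(s)\setminus C$, so $C\subs\cl(I)$. This proves the formula.

We show $N(s)\in M$ by induction on $N(s)$. An open class $C\subs D(s)$ has at least two members, so $|C|<2^{|C|}-1\le N(s)$. As $|C|$ is itself a finite value of $N$, it lies in $M$. Hence every factor lies in $M$.
\end{proof}

For example, let $\lambda=\omega$ and $s=\{\varnothing,\{\varnothing\},\{\{\varnothing\}\},\ldots\}$. Then $D(s)=\{\Omega\}$, where $\Omega=\{\Omega\}$. So the two sets $s$ and $s\cup\{\Omega\}$ exhibited in \cite[\S6.3]{KR} make up a whole class, while $N(\{s\})=3$ and $N(\{\{s\}\})=7$.

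\subsection{When Is a Class a Set?}

Write $u\prec s$ if $s$ is nonsingular and $u\in\cl(s)$. This depends only on $[u]$ and $[s]$, so it can be regarded as a relation on the set $K_\lambda$. If no infinite $\prec$-descending sequence starts at $s$, define the \emph{rank}
\[
\rho(s)=\sup\set{\rho(u)+1}{u\prec s}.
\]
The sets of rank $0$ are the singular sets.

\begin{thm}\label{thm:set}
We have $N(s)<\infty$ iff no infinite $\prec$-descending sequence starts at $s$. In that case $N(s)\le\beth_{\lambda'+\rho(s)+1}$.
\end{thm}
\begin{proof}
All terms of an infinite descending sequence are nonsingular. If $N(s)<\infty$, then by \eqref{eq:grow} their values of $N$ would form a strictly decreasing sequence of cardinals.

Conversely, we prove the bound by induction on $\rho(s)$. It is clear for rank $0$. Otherwise $\cl(s)$ is a union of at most $2^\kappa=\beth_{\lambda'+1}$ classes, each of size at most $\beth_{\lambda'+\rho(s)}$. So $|\cl(s)|\le\beth_{\lambda'+\rho(s)}$, and \eqref{eq:dense} gives the bound.
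\end{proof}

\section{Classes of Prescribed Size}
\label{sec:construct}

Throughout this section, $\lambda$ is not weakly compact. Define
\[
\Sigma_\lambda\ =\ M\ \cup\ \set{2^\mu}{\aleph_0\le\mu<\kappa}\ \cup\ \set{\beth_{\beta+1}}{\beta<\kappa^+}\ \cup\ \{\infty\}.
\]
We show that $\Sigma_\lambda\subs\Spec_\lambda$, and that the inclusion is strict when $\theta>\omega$.

\subsection{Classes of Size Two}

If $\theta>\omega$, Lemma \ref{lem:complete} gives a thread $g$ that is not of the form $\pi_\lambda(s)$. By Lemma \ref{lem:tools}(v), we can then fix singular sets $a_i$, $i<\theta$, with $\pi_{\alpha_i}(a_i)=g_{\alpha_i}$. Every set $q$ has $\pi_\alpha(q)\ne g_\alpha$ for some $\alpha$, so
\begin{equation}\label{eq:escape}
\text{every set lies in a ball that contains $a_i$ for only boundedly many $i$.}
\end{equation}

\begin{lem}\label{lem:two}
For every $\alpha<\lambda$ there is a set $b$ with $N(b)=2$ whose elements all lie in one $\alpha$-ball.
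\end{lem}
\begin{proof}
We first find a singular set $p$ that is not $\beta$-singular for any $\beta<\lambda$. By Lemma \ref{lem:basic}(ii), the latter holds if for each $i$, the transitive closure of $p$ has a member that is not $\alpha_i$-singular.

If $\theta=\omega$, solve the equations $p_n=\{\alpha_n,p_{n+1}\}$ and take $p=p_0$. Its transitive closure consists of finite sets and members of $S_\lambda$, so $p$ is hereditarily discrete, hence singular. The ordinal $\alpha_n$ is not $\alpha_n$-singular.

If $\theta>\omega$, take $p=\set{a_i}{i<\theta}$. It is singular by \eqref{eq:escape} and Lemma \ref{lem:tools}(ii),(iii). If $a_i$ were $\alpha_i$-singular, then $a_k=a_i$ for all $k\ge i$, contrary to \eqref{eq:escape}.

The $\alpha_i$-ball around $p$ contains another set, which is inequivalent to $p$ and so lies in a smaller ball missing $p$. By Lemma \ref{lem:tools}(v), there is thus a singular $b_i\ne p$ with $b_i\approx_{\alpha_i}p$. Let $b=\set{b_i}{\alpha_i\ge\alpha}$. Then $p\in\cl(b)$. Any $q\ne p$ lies in a ball that misses $p$ and contains $b_i$ for only boundedly many $i$. By Lemma \ref{lem:tools}(iii), $q$ is not a limit point of $b\cup\{p\}$. Hence $\cl(b)=b\cup\{p\}$, and its only dense subsets are $b$ and $b\cup\{p\}$.
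\end{proof}

\subsection{Products and Limits}

\begin{lem}\label{lem:prod}
Let $\mu<\kappa$ be a cardinal, and let $(u_j)_{j\in J}$ be a family with $|J|<\kappa$ and $N(u_j)<\infty$. There is a set $s$ with
\[
N(s)=2^\mu\cdot\prod_{j\in J}(2^{N(u_j)}-1).
\]
\end{lem}
\begin{proof}
Choose $\alpha<\lambda$ with $|S_\alpha|\ge\mu+|J|$. The members of $S_\alpha$ are $\alpha$-singular, so for all $\beta>\alpha$,
\[
v\approx_\beta w\quad\Leftrightarrow\quad v\cap S_\alpha=w\cap S_\alpha\ \text{ and }\ v\setminus S_\alpha\approx_\beta w\setminus S_\alpha.
\]
For $e\in S_\alpha$, let $\tau_e(v)=(v\setminus S_\alpha)\cup\{e\}$. It follows that $\tau_e$ maps each $(\alpha+1)$-ball bijectively onto an $(\alpha+1)$-ball, preserving and reflecting $\approx_\beta$ on it for all $\beta>\alpha$. By \eqref{eq:dense}, a subset of an $(\alpha+1)$-ball has the same value of $N$ as its image under $\tau_e$.

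Take as pieces the sets $\{u_j\}$, for which $N(\{u_j\})=2^{N(u_j)}-1$, and $\mu$ copies of a subset $b$ of an $(\alpha+1)$-ball with $N(b)=2$. Move each piece by $\tau_e$, using a different $e$ for each, and let $s$ be the union of the images. The images lie in distinct $(\alpha+1)$-balls. So $\cl(s)$ is the disjoint union of their closures, each of which is open in $\cl(s)$. A dense subset of $\cl(s)$ is thus an independent choice of a dense subset of each.
\end{proof}

\begin{lem}\label{lem:lower}
$\Sigma_\lambda\subs\Spec_\lambda$.
\end{lem}
\begin{proof}
Every $n\in M$ is a finite product of factors $2$ and $2^k-1$ with $k\in M$ and $k<n$. So Lemma \ref{lem:prod} gives $M\subs\Spec_\lambda$ by induction. It also gives $2^\mu$ for $\mu<\kappa$.

We obtain $\beth_{\beta+1}$ by induction on $\beta<\kappa^+$. At successors, use $N(\{u\})=2^{N(u)}$ for infinite $N(u)$. If $\beta$ is $0$ or a limit, then $m=\beth_\beta$ is a strong limit with $\cf\,m\le\kappa$. We already have sets $u_j$, $j<\cf\,m$, with $2\le N(u_j)<m$ and $\sup_jN(u_j)=m$. If $\cf\,m<\kappa$, Lemma \ref{lem:prod} yields $\prod_j(2^{N(u_j)}-1)=2^m$.

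Suppose $\cf\,m=\kappa$. Then $\kappa$ is regular, so $\theta=\lambda=\kappa$. We define $s=\set{w_j}{j<\theta}$ as follows.

If $\lambda=\omega$, let $w_j$ be $u_j$ enclosed in $j$ pairs of braces. Then $w_j\approx_j\Omega$, and $\Omega$ is singular. So every $q\ne\Omega$ lies in a ball containing $w_j$ for only boundedly many $j$.

If $\lambda>\omega$, let $w_j=\pair{a_j}{u_j}$. Every $q\in\cl(s)$ is equivalent to a pair. Applying \eqref{eq:escape} to its first component gives the same conclusion about $q$.

In both cases, Lemma \ref{lem:tools}(iii) shows that $\cl(s)$ consists of the classes $[w_j]$ and at most one more point. We have $N(w_j)\ge N(u_j)$ by \eqref{eq:grow}. We also have $N(w_j)<m$, because $N(t)\le\prod_{u\in t}2^{N(u)}$ for finite $t$ and $m$ is a strong limit. Hence $|D(s)|=m$, and $N(s)=2^m$ by Theorem \ref{thm:count}.
\end{proof}

\subsection{Uncountable Cofinality}

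When $\theta>\omega$, being a well-ordering is a closed condition. A similar effect of cofinality is familiar from the theory of Hanf numbers \cite{BK}. It allows us to go beyond every cardinal in $\Sigma_\lambda$.

\begin{lem}\label{lem:large}
If $\theta>\omega$, there is a set $z$ with $\beth_{\kappa^+}\le N(z)<\infty$.
\end{lem}
\begin{proof}
Let $Q=\set{\pair{a_i}e}{i<\theta,\ e\in S_{\alpha_i}}$, so that $|Q|=\kappa$. By \eqref{eq:escape} and Lemma \ref{lem:tools}(vi), each point of $\cl(Q)$ lies in a ball that meets $Q$ inside $\set{a_i}{i<k}\times S_{\alpha_k}$ for some $k<\theta$. This product is singular. By Lemma \ref{lem:tools}, so are $Q$, $Q\times Q$, and all subsets of $Q\times Q$.

The points of $Q\times Q$ are isolated in it, and $\theta>\omega$. So for each countable $C\subs Q\times Q$ there is $\alpha<\lambda$ such that
\begin{equation}\label{eq:agree}
R,R'\subs Q\times Q\ \text{ and }\ R\approx_\alpha R'\quad\Rightarrow\quad R\cap C=R'\cap C.
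\end{equation}
Let $W$ be the set of strict well-orderings of $Q$. If $R\in\cl(W)$, then $R\subs\cl(Q\times Q)=Q\times Q$, and by \eqref{eq:agree}, $R$ well-orders each countable subset of $Q$. Thus $\cl(W)=W$.

Fix $b$ with $N(b)=2$. For $R\in W$ and $q\in Q$, define by recursion along $R$
\[
y(R,q)=\{b\}\cup\set{h(R,r)}{r\mathrel Rq},\qquad h(R,q)=\pair{\pair Rq}{y(R,q)}.
\]
Let $z=\set{h(R,q)}{R\in W,\ q\in Q}$. By \eqref{eq:grow}, $N(h(R,q))$ is at least $2$, and at least $2^{N(h(R,r))}-1$ whenever $r\mathrel Rq$. By induction, it is at least $\beth_\beta$ when $q$ has position $\omega+\beta$ in $R$. All positions below $\kappa^+$ occur, so $N(z)\ge\beth_{\kappa^+}$.

Now let $p\in\cl(z)$. Applying Lemma \ref{lem:tools}(vi) twice, we get $p\approx\pair{\pair Rq}y$ with $R\in\cl(W)=W$ and $q\in\cl(Q)=Q$. Call $(R,q)$ the \emph{label} of $p$. It is unique, since $R$ and $q$ are singular. We claim that every $u\in\cl(y)\setminus[b]$ belongs to $\cl(z)$ and has a label $(R,r)$ with $r\mathrel Rq$.

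For $\alpha<\lambda$, choose $R_\alpha,q_\alpha$ with $p\approx_{\alpha+4}h(R_\alpha,q_\alpha)$. Then
\[
R\approx_\alpha R_\alpha,\qquad q\approx_\alpha q_\alpha,\qquad y\approx_{\alpha+1}y(R_\alpha,q_\alpha).
\]
So $u$ is $\approx_\alpha$-equivalent to an element of $y(R_\alpha,q_\alpha)$. For large $\alpha$ this element cannot be $b$, so $u\approx_\alpha h(R_\alpha,r_\alpha)$ for some $r_\alpha\mathrel{R_\alpha}q_\alpha$. Thus $u\in\cl(z)$. Let $(R',r)$ be its label. For large $\beta$ and $\alpha=\beta+4$, we have $R'\approx_\beta R_\alpha\approx_\beta R$ and $r\approx_\beta r_\alpha$. The first relation gives $R'=R$. Since $q$ and $r$ are isolated in $Q$, we also have $q_\alpha=q$ and $r_\alpha=r$ for large $\beta$. Then $r\mathrel Rq$ by \eqref{eq:agree}, proving the claim.

For fixed $R$, we show by induction on $q$ along $R$ that $N(p)<\infty$ for every $p$ with label $(R,q)$. By the claim and the induction hypothesis, $N(u)<\infty$ for all $u\in\cl(y)$. So $N(y)<\infty$ by \eqref{eq:small}, and $N(p)<\infty$ by \eqref{eq:small} and Lemma \ref{lem:tools}(iii). One more application of \eqref{eq:small} gives $N(z)<\infty$.
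\end{proof}

\section{The Spectrum}
\label{sec:spec}

\subsection{Countable Cofinality}

In this subsection $\theta=\omega$. Call a space \emph{$\kappa$-Polish} if it is completely metrizable and has a base of size at most $\kappa$. Such spaces are closed under countable products, countable disjoint unions, and $G_\delta$ subspaces.

By Lemma \ref{lem:complete}, $K=K_\lambda$ can be identified with a closed subspace of the product of the discrete spaces $K_{\alpha_n}$. So it is $\kappa$-Polish; fix a compatible metric $\delta$. Call a subset of $K$ \emph{analytic} if it is a continuous image of a $\kappa$-Polish space. Write $\pi_\lambda(u)\mathrel E\pi_\lambda(s)$ if $u\in\cl(s)$. This says that $\pi_\alpha(u)\in\pi_{\alpha+1}(s)$ for all $\alpha<\lambda$, so $E$ is closed in $K^2$.

\begin{lem}\label{lem:analytic}
The set $Z=\set{\pi_\lambda(s)}{s\text{ is nonsingular}}$ is analytic.
\end{lem}
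\begin{proof}
A set $s$ is discrete iff all points of the subspace $\set y{y\mathrel E\pi_\lambda(s)}$ are isolated. A nonsingular set has a finite descending membership chain ending in a set that is not discrete. A singular set is discrete, and its closure consists of singular sets. So $x_0\in Z$ iff for some $n\ge0$ there are $x_1,\ldots,x_n,y,y_0,y_1,\ldots\in K$ with
\[
x_{i+1}\mathrel Ex_i\ \ (i<n),\qquad y\mathrel Ex_n,\qquad y_k\mathrel Ex_n,\qquad 0<\delta(y,y_k)\le2^{-k}\ \ (k<\omega).
\]
For each $n$ these conditions define a $G_\delta$ subset of $K^{n+2}\times K^\omega$. Then $Z$ is the image of the disjoint union of these sets under projection to $x_0$.
\end{proof}

The next two lemmas adapt classical arguments. The first uses the method of the Kunen--Martin theorem; see \cite[\S31]{Kechris}. The second is Suslin's perfect set theorem for $\kappa=\aleph_0$, and goes back to Stone \cite{Stone} in the nonseparable case.

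\begin{lem}\label{lem:bounded}
If $N(s)<\infty$, then $\rho(s)<\kappa^+$.
\end{lem}
\begin{proof}
Suppose $\rho(s)\ge\kappa^+$. Let $f:Y\to Z$ be a continuous surjection, where $Y$ has a fixed complete metric and a fixed base of size at most $\kappa$. Call a sequence $U_0,\ldots,U_n$ of basic open sets \emph{high} if for every $\beta<\kappa^+$ there are $y_i\in U_i$ with
\[
f(y_0)=\pi_\lambda(s),\qquad f(y_{i+1})\mathrel Ef(y_i)\ \ (i<n),\qquad \rho(f(y_n))\ge\beta.
\]
There is a high sequence with one term.

Let $U_0,\ldots,U_n$ be high and $1\le\beta<\kappa^+$. Take witnesses for $\beta+1$. Then $f(y_n)$ has an $E$-predecessor of rank at least $\beta$. It lies in $Z$, so it is $f(y_{n+1})$ for some $y_{n+1}$. Choose basic open sets $U_i'\ni y_i$ of diameter at most $2^{-n}$ for $i\le n+1$, with $\overline{U_i'}\subs U_i$ for $i\le n$. There are at most $\kappa$ possible choices, so one occurs for unboundedly many $\beta<\kappa^+$. That sequence is high.

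Iterate this step. In each coordinate $i$, the sets shrink to a point $y_i^*\in Y$. Since $f$ is continuous and $E$ is closed, the points $f(y_i^*)$ form an infinite $E$-descending sequence in $Z$ starting at $\pi_\lambda(s)$. This contradicts Theorem \ref{thm:set}.
\end{proof}

\begin{lem}\label{lem:perfect}
An analytic subset of $K$ has size at most $\kappa$ or exactly $2^\kappa$.
\end{lem}
\begin{proof}
Let $f:Y\to K$ be continuous, with $Y$ a $\kappa$-Polish space and $|f(Y)|>\kappa$. Remove all basic open sets whose images have size at most $\kappa$. We may then assume $|f(U)|>\kappa$ for every nonempty open $U\subs Y$.

For such $U$ and any $\mu<\kappa$, the projection of $f(U)$ to some $K_{\alpha_n}$ has more than $\mu$ points. Otherwise $|f(U)|\le\mu$ if $\mu$ is finite, and $|f(U)|\le\mu^{\aleph_0}<\kappa$ if $\mu$ is infinite. So $U$ contains the closures of $\mu$ nonempty open sets of arbitrarily small diameter with pairwise disjoint images.

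Repeat this splitting with cardinals $2\le\mu_0<\mu_1<\cdots$ cofinal in $\kappa$ and diameters tending to $0$. The branches of the resulting tree give $\prod_n\mu_n=\kappa^{\aleph_0}$ distinct points of $f(Y)$. Since $\kappa$ is a strong limit of cofinality $\omega$, we have $\kappa^{\aleph_0}=2^\kappa\ge|K|$.
\end{proof}

\begin{lem}\label{lem:upper}
If $\theta=\omega$, then $\Spec_\lambda\subs\Sigma_\lambda$.
\end{lem}
\begin{proof}
Call a cardinal \emph{good} if it is at most $\kappa$ or is a beth number. Since $\kappa$ is a beth number, suprema of good cardinals are good. All cardinals in $\Sigma_\lambda$ are good.

We prove $N(s)\in\Sigma_\lambda$ by induction on the cardinal $N(s)$. By Theorem \ref{thm:count}, we may assume $N(s)=2^m$ with $m=|D(s)|$ infinite. Let $A$ be the image of $D(s)$ in $K$, and let $X$ be the closed set $\set y{y\mathrel E\pi_\lambda(s)}$. Then $A$ is the union of $X\cap Z$ and the closed set of non-isolated points of $X$. So $A$ is analytic, and $|A|$ is good by Lemma \ref{lem:perfect}. For $u\in D(s)$ we have $N(u)<N(s)$ by \eqref{eq:grow}, so $N(u)$ is good. Therefore
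\[
m=\max\Bigl(|A|,\ \sup_{u\in D(s)}N(u)\Bigr)
\]
is good. If $m<\kappa$, we are done. Otherwise $m=\beth_\beta$ and $N(s)=\beth_{\beta+1}$ for some $\beta$. By Theorem \ref{thm:set} and Lemma \ref{lem:bounded}, $\beta\le\lambda'+\rho(s)<\kappa^+$.
\end{proof}

\subsection{Weakly Compact Cardinals}

The first step of the next proof is the compactness property underlying the models of \cite{FH} and \cite{Baltag}.

\begin{lem}\label{lem:wc}
If $\lambda$ is weakly compact, then $\Spec_\lambda=\{1,\infty\}$.
\end{lem}
\begin{proof}
Suppose $|s|\ge\lambda$. For each $\alpha<\lambda$, some $\alpha$-ball contains at least $\lambda$ elements of $s$, since $|K_\alpha|<\lambda$ and $\lambda$ is regular. These balls form a tree, which has a cofinal branch. By Lemma \ref{lem:complete}, some set lies in all balls of the branch, and it is a limit point of $s$. So singular sets have size less than $\lambda$.

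It follows by regularity that a singular set $u$ belongs to a transitive set of fewer than $\lambda$ singular sets. These lie in distinct $\alpha$-balls for some $\alpha<\lambda$. By Lemma \ref{lem:tools}(iv), applied with $\alpha+\omega$ in place of $\lambda$, the set $u$ is $(\alpha+\omega)$-singular. As $\alpha+\omega<\lambda$, the singleton $\{u\}$ is a ball.

If some $s$ has $1<N(s)<\infty$, choose one with $N(s)$ least. By \eqref{eq:grow}, all points of $\cl(s)$ are singular, hence isolated. Then $N(s)=1$ by Theorem \ref{thm:count}, a contradiction.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
Let $\lambda$ be a limit ordinal, let $\kappa=|S_\lambda|$, and let
\[
\Sigma_\lambda\ =\ M\ \cup\ \set{2^\mu}{\aleph_0\le\mu<\kappa}\ \cup\ \set{\beth_{\beta+1}}{\beta<\kappa^+}\ \cup\ \{\infty\}.
\]
\begin{enumerate}[\upshape(i)]
\item If $\lambda$ has countable cofinality, then $\Spec_\lambda=\Sigma_\lambda$.
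\item If $\lambda$ is weakly compact, then $\Spec_\lambda=\{1,\infty\}$.
\item Otherwise $\Spec_\lambda\supsetneq\Sigma_\lambda$, and the two contain the same cardinals $\le2^\kappa$.
\end{enumerate}
In particular, the sizes of the classes $\set t{d(s,t)=0}$ that are sets are exactly the members of $M$ and the cardinals $\beth_{\beta+1}$ with $\beta<\omega_1$.
\end{thm}
\begin{proof}
Part (i) is Lemmas \ref{lem:lower} and \ref{lem:upper}, and (ii) is Lemma \ref{lem:wc}. The strict inclusion in (iii) is Lemmas \ref{lem:lower} and \ref{lem:large}. By Theorem \ref{thm:count}, a value $N(s)\le2^\kappa$ lies in $M$, or is $2^\mu$ with $\aleph_0\le\mu<\kappa$, or is $2^\kappa=\beth_{\lambda'+1}$. All these belong to $\Sigma_\lambda$. The last assertion is the case $\lambda=\omega$.
\end{proof}

\begin{cor}
A limit ordinal $\lambda$ is a weakly compact cardinal iff no $\approx_\lambda$-class has exactly two members.
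\end{cor}

\begin{cor}
For every ordinal $\alpha$, each $\approx_\alpha$-class is a proper class, or has size in $M$, or has size $2^\mu$ for an infinite $\mu$. In particular, none has size $5$ or $\aleph_0$.
\end{cor}
\begin{proof}
We use induction on $\alpha$. The case $\alpha=0$ is trivial, and limits are covered by Theorem \ref{thm:count}. A member of the $\approx_{\alpha+1}$-class of $s$ is a choice of a nonempty subset of each $\approx_\alpha$-class $C$ meeting $s$. If some $C$ is a proper class, there is a proper class of choices. Otherwise there are $\prod_C(2^{|C|}-1)$. Let $\mu$ be the total size of those $C$ that are not singletons. The product lies in $M$ if $\mu$ is finite, and equals $2^\mu$ if $\mu$ is infinite.
\end{proof}

\subsection{Hereditarily Countable Sets}

We return to $\lambda=\omega$, where there are only countably many balls. A set is \emph{hereditarily countable} if its transitive closure is countable. Let $N_c(s)$ be the number of such sets in $[s]$. Equivalently, $N_c(s)$ counts the countable pointed graphs modally equivalent to $s$, up to bisimilarity. The following may be compared with Steel's proof of Vaught's conjecture for trees \cite{Steel}, where models are counted up to isomorphism.

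\begin{thm}\label{thm:ctbl}
For every $s$, $N_c(s)=\min(N(s),2^{\aleph_0})$. So the values of $N_c$ are exactly the members of $M\cup\{2^{\aleph_0}\}$.
\end{thm}
\begin{proof}
There are only $2^{\aleph_0}$ hereditarily countable sets, and every class $[s]$ contains one. To see the latter, choose a countable dense subset $u^\circ\subs u$ for each $u$ in the transitive closure of $\{s\}$. Let $G$ decorate the graph with edges $u\to v$ for $v\in u^\circ$. Then $G(s)$ is hereditarily countable, and $G(u)\approx_nu$ for all $u$ by induction on $n$.

Next, if $N(s)$ is finite, then all members of $[s]$ are hereditarily countable. We have just shown this for $N(s)=1$. If $N(s)>1$, it holds for all classes in $\cl(s)$ by \eqref{eq:grow} and induction. Moreover, $\cl(s)$ is countable, having finitely many non-isolated points and countably many isolated ones. So all its subsets are hereditarily countable.

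It remains to show that $N_c(s)<2^{\aleph_0}$ implies that $N(s)$ is finite. Let $X$ be the set of hereditarily countable points of $\cl(s)$, and let $D$ be the set of non-isolated points of $X$. The set $X$ meets every class in $\cl(s)$, and $N_c(s)$ is the number of countable dense subsets of $X$. If $D$ were infinite, then $X$ would have a countable dense subspace with infinitely many non-isolated points, and Lemma \ref{lem:color} would give $N_c(s)=2^{\aleph_0}$. So $D$ is finite, and hence so is $N_c(s)$. We proceed by induction on $N_c(s)$.

If $N_c(s)=1$, then $D$ is empty, since a point of $D$ could be either included in or omitted from a countable dense subset. So $s$ is discrete and $N_c(u)=1$ for all $u\in\cl(s)$. Iterating, $s$ is hereditarily discrete, and $N(s)=1$.

Suppose $N_c(s)>1$. The argument for \eqref{eq:grow} gives $N_c(u)<N_c(s)$ for all $u\in\cl(s)$. By induction each $N(u)$ is finite, so $X=\cl(s)$ by the second paragraph. Thus $D(s)=D$ is finite, and $N(s)$ is finite by Theorem \ref{thm:count}.
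\end{proof}

\section{Conclusions and Future Work}

The characterization of singular sets in \cite{KR} is the first case of a complete count of the sets at distance zero from a given set. The same count works at every limit stage of the approximation to bisimilarity, and the resulting spectrum detects both countable cofinality and weak compactness.

In case (iii) of Theorem \ref{thm:main}, we have not determined the whole spectrum above $2^\kappa$, and we do not know whether ZFC decides it. It would also be interesting to find the spectra for the transitive and two-way logics of \cite{Kol}.

\end{document}
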